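\documentclass{article}
\usepackage[USenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mantle}{\mathbb{M}}
\newcommand{\kapman}{\mathbb{M}_{\kappa}}
\newcommand{\oneman}{\mathbb{M}_{\omega_1}}
\newcommand{\cohman}{\mathbb{M}_{\mathsf{C}}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\upharpoonright}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\GCH}{\mathrm{GCH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
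\newtheorem{que}[thm]{Question}

\title{One Forcing for the Failure of Choice in the $\kappa$-Mantle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Usuba, Lietz showed that the axiom of choice can fail in the $\kappa$-mantle when $\kappa$ is Mahlo, $\omega_1$, or the successor of an uncountable regular cardinal. He used a separate construction for each case. We obtain all three theorems from one short argument. It also removes the large cardinal hypothesis from the theorem on $\omega_1$.
\end{abstract}

\section{Introduction}

A \emph{ground} is an inner model $W\models\ZFC$ such that the universe is a set-generic extension of $W$. By work of Laver, Woodin and Hamkins, the grounds are uniformly definable, see \cite{fhr}. It therefore makes sense to intersect them.

\begin{defn}
Let $\kappa$ be an uncountable cardinal.
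\begin{enumerate}[label=$(\roman*)$]
\item A ground $W$ is a \emph{$\kappa$-ground} if the forcing leading from $W$ to the universe can be taken of size ${<}\kappa$. It is a \emph{Cohen ground} if that forcing can be taken countable in $W$.
\item The \emph{mantle} $\mantle$, the \emph{$\kappa$-mantle} $\kapman$ and the \emph{Cohen mantle} $\cohman$ are the intersections of all grounds, all $\kappa$-grounds and all Cohen grounds, respectively.
\item The \emph{Ground Axiom} says that the universe is its own only ground.
\end{enumerate}
\end{defn}

Usuba proved $\mantle\models\ZFC$ by means of a directedness theorem. We quote a special case.

\begin{fact}[Usuba, \cite{usuddg}]\label{ddg}
If $W_0$ and $W_1$ are grounds, then some model is a ground of both $W_0$ and $W_1$.
\end{fact}

In particular, if $V$ satisfies the Ground Axiom, then every ground of a generic extension $V[G]$ includes $V$. This is the only consequence we use, and for $V=L$ it is trivial.

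Usuba went on to show that $\kapman\models\ZF$ for strong limit $\kappa$ and that $\kapman=\mantle$ for extendible $\kappa$. He raised the following problem.

\begin{que}[Usuba, \cite{usuext}]
Does $\kapman\models\ZFC$ hold for every $\kappa$?
\end{que}

Schindler showed that it holds for measurable $\kappa$, see \cite{schl}. Smaller large cardinals give fragments of choice. Say that \emph{$({<}\alpha,Y)$-choice} holds if every sequence of length ${<}\alpha$ of nonempty members of $Y$ has a choice sequence.

\begin{fact}[Schlutzenberg, \cite{schl}]\label{schlfact}
If $\kappa$ is inaccessible, then $\kapman$ satisfies $({<}\kappa,H_{\kappa^+})$-choice. If $\kappa$ is weakly compact, then $\kapman$ satisfies $\kappa$-$\mathrm{DC}$.
\end{fact}

Lietz \cite{lietz} answered Usuba's question negatively and showed that the first part of Fact \ref{schlfact} does not extend to sequences of length $\kappa$, even for Mahlo $\kappa$. Our aim is a simpler proof of his results.

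\section{Overview}

We prove the following theorem.

\begin{thm}\label{main}
Assume $\GCH$ and the Ground Axiom. Suppose that either
\begin{enumerate}[label=$(\alph*)$]
\item $\kappa$ is Mahlo and $\lambda=\kappa$, or
\item $\lambda$ is an infinite regular cardinal and $\kappa=\lambda^+$.
\end{enumerate}
Then there is a generic extension $V[G]$ with these properties.
\begin{enumerate}[label=$(\roman*)$]
\item\label{mainpres} In case $(a)$, $\kappa$ remains Mahlo. In case $(b)$, all cardinals are preserved.
\item\label{mainfail} $\kapman^{V[G]}$ contains a sequence $\langle A_\beta\mid\beta<\lambda\rangle$ of subsets of $\mathcal P(\kappa)$, each of size $\kappa$ in $\kapman^{V[G]}$, and contains no choice sequence for it. If $\kappa=\omega_1$, the same is true of $\cohman^{V[G]}$.
\end{enumerate}
\end{thm}

Both $\GCH$ and the Ground Axiom hold in $L$, and a Mahlo cardinal is Mahlo in $L$. So we recover Theorems 2.1--2.3 of \cite{lietz}.

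\begin{cor}\label{three}\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item Relative to a Mahlo cardinal, it is consistent that $\kappa$ is Mahlo and $({<}\kappa+1,H_{\kappa^+})$-choice fails in $\kapman$.
\item Relative to $\ZFC$, it is consistent that countable choice fails in both $\oneman$ and $\cohman$.
\item Under $\GCH$ and the Ground Axiom, for each infinite regular $\lambda$ some cardinal preserving forcing makes choice fail in $\mantle_{\lambda^+}$.
\end{enumerate}
\end{cor}

In \cite{lietz}, the second result is obtained from a Mahlo cardinal, and the proof of the third, for uncountable $\lambda$, is carried out over $L$ using $\diamondsuit_\lambda$.

The witness to the failure of choice is Lietz's. One adds a generic matrix and takes its columns modulo bounded changes, which he calls the \emph{fuzzy sequence}. A choice sequence would reveal an entire row. The final step below, Lemma \ref{nochoice}, is his argument. For related failures of choice in intersections of generic extensions, see \cite{shani}.

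Most of the work in \cite{lietz} goes into preservation theorems for three products with bounded support. The difficulty is that a condition can be extended in too many ways on the rows below a given $\delta$. We allow fewer conditions. For stationarily many $\delta$ we fix a set $D_\delta$ of cells, and require that on the rows up to $\delta$ a condition has only a few cells outside $D_\delta$. This has two effects.
\begin{enumerate}[label=$(\roman*)$]
\item The parts of conditions outside $D_\delta$ can simply be listed, which gives a single preservation argument (Lemma \ref{stat}).
\item The restriction of the matrix to $D_\delta$ lies in $V$, so the pigeonhole principle puts the fuzzy sequence into every $\kappa$-ground (Lemma \ref{fuzzy}). We never have to compute the mantle or its subsets of $\kappa$.
\end{enumerate}

The tools are classical. Forcing with partial functions whose domains lie in an ideal goes back to Grigorieff \cite{grig}, and Lemma \ref{stat} is modelled on the usual fusion arguments for such forcings. The functions defining the $D_\delta$ are borrowed from Todor\v{c}evi\'c's walks on ordinals \cite{tod}. The pigeonhole step is the standard observation that Schlutzenberg \cite{schl} expresses by calling $\kappa$-grounds ``$\kappa$-stationarily-computing''.

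Sections \ref{forcingsection} and \ref{fuzzysection} contain the common argument. Sections \ref{mahlosection} and \ref{succsection} check its hypothesis and clause \ref{mainpres} of Theorem \ref{main} in the two cases, and are independent of each other.

\section{Making Choice Fail in $\kapman$}

From now on $V$, $\kappa$ and $\lambda$ are as in Theorem \ref{main}. For $\alpha<\kappa$ we write $\lambda_\alpha=|\alpha|^V$. Thus $\lambda_\alpha\leq\lambda$, and $\lambda_\alpha$ is nondecreasing in $\alpha$.

\subsection{The forcing}\label{forcingsection}

\begin{defn}\label{frame}
A \emph{frame} consists of a stationary set $S\subseteq\kappa$ of infinite ordinals $\alpha$ with $\cof(\alpha)=\lambda_\alpha$, and of functions $e_\delta\in\prod_{\alpha\in S\cap\delta}\lambda_\alpha$ for $\delta\in S$, such that for all $\gamma,\delta\in S$:
\begin{enumerate}[label=$(e.\roman*)$]
\item\label{e1} if $\beta<\lambda_\delta$, then $e_\delta(\alpha)\leq\beta$ for fewer than $\lambda_\delta$ many $\alpha\in S\cap\delta$, and
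\item\label{e2} $e_\delta(\alpha)<e_\gamma(\alpha)$ for fewer than $\lambda_\delta$ many $\alpha\in S\cap\gamma\cap\delta$.
\end{enumerate}
\end{defn}

Frames exist by Lemmas \ref{mahloframe} and \ref{succframe} below. Fix one, and let
$$X=\{(\alpha,\beta)\mid\alpha\in S,\ \beta<\lambda_\alpha\}.$$
We call $(\alpha,\beta)\in X$ the \emph{cell} in \emph{row} $\alpha$ and \emph{column} $\beta$. Let $X_\delta$ be the set of cells in rows ${\leq}\delta$, and for $\delta\in S$ put
$$D_\delta=\{(\alpha,\beta)\in X\mid\alpha<\delta,\ \beta<e_\delta(\alpha)\}.$$
Define an ideal on $X$ by
$$I=\{B\subseteq X\mid |B|<\kappa\text{ and }|(B\cap X_\delta)\setminus D_\delta|<\lambda_\delta\text{ for all }\delta\in S\}.$$
Our forcing $\PP$ consists of all functions $p\colon B\to2$ with $B\in I$, ordered by reverse inclusion.

\begin{prop}\label{ideal}\leavevmode
\begin{enumerate}[label=$(I.\roman*)$]
\item\label{I1} $D_\gamma\in I$ for all $\gamma\in S$.
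\item\label{I2} Every subset of a column of size ${<}\kappa$ is in $I$.
\item\label{I3} A subset of row $\alpha$ is in $I$ iff it has size ${<}\lambda_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta\in S$. By \ref{e2}, the set $(D_\gamma\cap X_\delta)\setminus D_\delta$ meets fewer than $\lambda_\delta$ rows, and it has fewer than $\lambda_\delta$ cells in each. Since $\lambda_\delta$ is regular, \ref{I1} follows. If $\beta\geq\lambda_\delta$, then column $\beta$ misses $X_\delta$. Otherwise it has fewer than $\lambda_\delta$ cells in $X_\delta\setminus D_\delta$ by \ref{e1}. This gives \ref{I2}. For \ref{I3}, note that row $\alpha$ is included in $X_\alpha\setminus D_\alpha$, and meets $X_\delta$ only if $\lambda_\alpha\leq\lambda_\delta$.
\end{proof}

Let $G$ be $\PP$-generic over $V$ and let $c=\bigcup G\colon X\to2$ be the generic matrix. If $B\in I$, then densely many conditions are defined on all of $B$. Hence
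\begin{equation}\label{old}
c\res B\in V\quad\text{for all }B\in I.
\end{equation}
For $Y\subseteq X$ in $V$, let $\PP_Y$ consist of the conditions with domain included in $Y$. As $I$ is an ideal, $\PP\cong\PP_Y\times\PP_{X\setminus Y}$.

\begin{lemm}\label{stat}
In $V[G]$, $\kappa$ is regular and $S$ is stationary.
\end{lemm}

\begin{proof}
Both claims follow if every $f\colon\kappa\to\kappa$ in $V[G]$ has arbitrarily large closure points in $S$. So let $p\forces\dot f\colon\check\kappa\to\check\kappa$ and work in $V$.

Fix a large regular $\theta$. By $\GCH$, a set of size ${<}\kappa$ has fewer than $\kappa$ subsets of size ${<}\lambda$. So there is a continuous increasing chain $\langle N_\xi\mid\xi<\kappa\rangle$ of elementary submodels of $H_\theta$ of size ${<}\kappa$ such that $\kappa,\PP,p,\dot f\in N_0$, $\xi\subseteq N_\xi$ and $[N_\xi]^{<\lambda}\subseteq N_{\xi+1}$. For club many $\delta$ we have $N_\delta\cap\kappa=\delta$ and $|N_\delta|=\lambda_\delta$. Take any such $\delta\in S$ and put $N=N_\delta$. As $\cof(\delta)=\lambda_\delta$, every subset of $N$ of size ${<}\lambda_\delta$ is an element of $N$. Also, every condition in $N$ is a subset of $N$. We will find $q\leq p$ forcing that $\delta$ is closed under $\dot f$.

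Let $E=D_\delta\cup\dom(p)$, which is in $I$ by \ref{I1}. For $r\in\PP$ put
$$r^*=r\res\bigl((X\cap N)\setminus E\bigr).$$
Since $X\cap N\subseteq X_\delta$, the definition of $I$ gives $|r^*|<\lambda_\delta$. Thus $r^*\in N$ for \emph{every} $r\in\PP$. In particular, if $r\in\PP\cap N$ then $r\res E=r\setminus r^*\in N$.

List all pairs $(r^*,\xi)$ with $r\in\PP$ and $\xi<\delta$ as $\langle(s_i,\xi_i)\mid i<\lambda_\delta\rangle$. Recursively, let
$$q_i=p\cup\bigcup_{j<i}r_j\res E\qquad(i\leq\lambda_\delta),$$
and for $i<\lambda_\delta$ choose $r_i\in\PP\cap N$ which extends $q_i\cup s_i$ and decides $\dot f(\check\xi_i)$. This is possible. The $q_i$ form an increasing chain of functions with domains included in $E$, so they are conditions. For $i<\lambda_\delta$ we have $q_i\in N$ by the closure of $N$, and $q_i\cup s_i$ is a condition because $\dom(s_i)$ misses $E$.

Put $q=q_{\lambda_\delta}$. Suppose that $\xi<\delta$ and that $r\leq q$ decides $\dot f(\check\xi)$. Find $i$ with $(s_i,\xi_i)=(r^*,\xi)$. Then
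$$r_i\res E\subseteq q\subseteq r\qquad\text{and}\qquad r^*\subseteq r_i.$$
As $\dom(r_i)\subseteq X\cap N$, the conditions $r$ and $r_i$ agree on their common domain and so are compatible. They therefore give $\dot f(\check\xi)$ the same value, and since $r_i\in N$, this value lies in $N\cap\kappa=\delta$.
\end{proof}

\subsection{The fuzzy sequence}\label{fuzzysection}

Let $F$ be the set of bounded subsets of $\kappa$ that lie in $V$. It is a group under symmetric difference. For $\beta<\lambda$ put
$$c_\beta=\{\alpha\mid(\alpha,\beta)\in X,\ c(\alpha,\beta)=1\}\qquad\text{and}\qquad A_\beta=\{c_\beta\sd a\mid a\in F\}.$$

\begin{lemm}\label{fuzzy}
Every $\kappa$-ground $W$ of $V[G]$ contains $\langle A_\beta\mid\beta<\lambda\rangle$.
\end{lemm}

\begin{proof}
By the Ground Axiom and Fact \ref{ddg}, $V\subseteq W$. Write $V[G]=W[g]$ with $g$ generic for some $\QQ\in W$ of size ${<}\kappa$, and let $\dot c\in W$ be a $\QQ$-name for $c$. For each $\delta\in S$, the function $c\res D_\delta$ is in $W$ by \eqref{old}, so some $t\in g$ forces that $\dot c$ extends it. By Lemma \ref{stat}, one $t\in g$ does so for all $\delta$ in a set $T\subseteq S$ which is stationary in $V[G]$. Let
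$$y=\{(x,i)\in X\times2\mid t\forces_\QQ(\check x,\check\imath)\in\dot c\}.$$
Then $y\in W$, $y\subseteq c$, and $D_\delta\subseteq\dom(y)$ for all $\delta\in T$.

We claim that each set $Z_\beta=\{\alpha\mid(\alpha,\beta)\in X\setminus\dom(y)\}$ is bounded in $\kappa$. Otherwise $\otp(Z_\beta\cap\delta)=\delta$ for club many $\delta$, hence for some $\delta\in T$. But every $\alpha\in Z_\beta\cap\delta$ satisfies $e_\delta(\alpha)\leq\beta<\lambda_\alpha\leq\lambda_\delta$, so \ref{e1} gives $\otp(Z_\beta\cap\delta)<\lambda_\delta\leq\delta$, a contradiction.

Let $\eta_\beta<\kappa$ be least with $Z_\beta\subseteq\eta_\beta$. From $y$, the model $W$ computes $\langle c_\beta\setminus\eta_\beta\mid\beta<\lambda\rangle$. By \ref{I2} and \eqref{old} we have $c_\beta\cap\eta_\beta\in F$, and so
$$A_\beta=\{(c_\beta\setminus\eta_\beta)\sd a\mid a\in F\}.$$
As $F\in W$, the lemma follows.
\end{proof}

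For $\alpha\in S$, let $W_\alpha=V[G\cap\PP_Y]$, where $Y$ is $X$ with row $\alpha$ removed. By \ref{I3}, row $\alpha$ of $c$ is generic over $W_\alpha$ for $\mathrm{Add}(\lambda_\alpha,1)^V$, and adjoining it gives $V[G]$. This forcing is atomless and has size $\lambda_\alpha<\kappa$ in $V$ by $\GCH$. So $W_\alpha$ is a $\kappa$-ground of $V[G]$ which does not contain row $\alpha$ of $c$. If $\kappa=\omega_1$, it is a Cohen ground.

\begin{lemm}\label{nochoice}
No choice sequence for $\langle A_\beta\mid\beta<\lambda\rangle$ belongs to all the $W_\alpha$.
\end{lemm}

\begin{proof}
Let $\vec z=\langle z_\beta\mid\beta<\lambda\rangle\in V[G]$ be a choice sequence. Each $z_\beta\sd c_\beta$ is bounded in $\kappa$. By Lemma \ref{stat}, there is $\alpha\in S$ such that $z_\beta\sd c_\beta\subseteq\alpha$ for all $\beta<\min\{\alpha,\lambda\}$. Then
$$c(\alpha,\beta)=1\iff\alpha\in z_\beta\qquad\text{for all }\beta<\lambda_\alpha.$$
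Thus $\vec z$ computes row $\alpha$ of $c$, and $\vec z\notin W_\alpha$.
\end{proof}

Finally, use $\GCH$ to enumerate $F$ in $V$ as $\langle a_\xi\mid\xi<\kappa\rangle$ without repetitions. For each $\beta<\lambda$, every $\kappa$-ground contains $c_\beta\in A_\beta$, and hence the bijection $\xi\mapsto c_\beta\sd a_\xi$ from $\kappa$ onto $A_\beta$. This completes the proof of clause \ref{mainfail} of Theorem \ref{main}. The assertion about $\cohman$ is included, since every Cohen ground is an $\omega_1$-ground.

\subsection{The case of a Mahlo cardinal}\label{mahlosection}

\begin{lemm}\label{mahloframe}
If $\kappa$ is Mahlo, there is a frame in which $S$ consists of inaccessible cardinals.
\end{lemm}

\begin{proof}
Let $S$ be the set of inaccessible cardinals below $\kappa$ that are not Mahlo. It is stationary: if $C\subseteq\kappa$ is club and $\delta$ is its least inaccessible limit point, then the limit points of $C$ below $\delta$ witness that $\delta$ is not Mahlo. For $\delta\in S$ pick a club $C_\delta\subseteq\delta$ disjoint from $S$, and put
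$$e_\delta(\alpha)=\sup(C_\delta\cap\alpha)\qquad(\alpha\in S\cap\delta).$$
Since $C_\delta$ is closed, $e_\delta(\alpha)<\alpha=\lambda_\alpha$. Since it is unbounded, \ref{e1} holds. Clause \ref{e2} is trivial for $\gamma\leq\delta$. For $\gamma>\delta$ we have $e_\gamma(\alpha)\leq e_\gamma(\delta)<\delta$ for all $\alpha\in S\cap\delta$, so \ref{e2} follows from \ref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case $(a)$]
Use the frame just constructed. By Lemma \ref{stat}, it remains to see that each $\delta\in S\cup\{\kappa\}$ is inaccessible in $V[G]$. Let $\nu<\delta$ be an infinite cardinal, and compute successors in $V$. Factor $\PP$ as $\PP_{X\setminus X_\nu}\times\PP_{X_\nu}$. The members of $S$ above $\nu$ are regular and larger than $\nu^+$, so the first factor is closed under unions of chains of length ${\leq}\nu^+$. It thus keeps $\cof(\delta)>\nu^+$ and adds no subset of $\nu^+$. The second factor has size ${\leq}\nu^+$. Forcing with it afterwards keeps $\cof(\delta)>\nu^+$ and, counting names, leaves at most $\nu^{++}<\delta$ subsets of $\nu$. As $\nu$ was arbitrary, we are done.
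\end{proof}

\subsection{The case of the successor of a regular cardinal}\label{succsection}

Here $\lambda=\omega$ is allowed and needs no separate treatment. The frame is given by the familiar recursion behind the function $\rho_1$ of \cite{tod}.

\begin{lemm}\label{succframe}
If $\kappa=\lambda^+$ with $\lambda$ regular, there is a frame with $S=\{\alpha<\kappa\mid\cof(\alpha)=\lambda\}$.
\end{lemm}

\begin{proof}
Note that $\lambda_\alpha=\lambda$ for $\alpha\in S$. Call a set \emph{small} if it has size ${<}\lambda$. We construct $e_\delta\colon\delta\to\lambda$ for all $\delta<\kappa$ so that $\{\alpha<\delta\mid e_\delta(\alpha)\leq\beta\}$ is small for each $\beta<\lambda$, and $e_\delta\res\gamma$ differs from $e_\gamma$ on a small set for each $\gamma<\delta$. Restricting to $S$ then gives a frame.

Let $e_0=\emptyset$ and $e_{\delta+1}=e_\delta\cup\{(\delta,0)\}$. For limit $\delta$, take a continuous increasing sequence $\langle\gamma_i\mid i<\cof(\delta)\rangle$ cofinal in $\delta$ with $\gamma_0=0$, and put
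$$e_\delta(\alpha)=\max\{i,e_{\gamma_{i+1}}(\alpha)\}\qquad\text{for }\alpha\in[\gamma_i,\gamma_{i+1}).$$
Values ${\leq}\beta$ occur only in the intervals with $i\leq\beta$, and in each of them on a small set. On the $i$-th interval, $e_\delta$ differs from $e_{\gamma_{i+1}}$ only on the small set where $e_{\gamma_{i+1}}(\alpha)<i$. Any $\gamma<\delta$ meets fewer than $\lambda$ intervals, so by induction $e_\delta\res\gamma$ differs from $e_\gamma$ on a small set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case $(b)$]
For this frame, $I$ is closed under unions of fewer than $\lambda$ sets. So $\PP$ is ${<}\lambda$-closed and preserves the cardinals ${\leq}\lambda$. It preserves $\kappa$ by Lemma \ref{stat}. By $\GCH$ it has size $\kappa$, so it preserves all larger cardinals.
\end{proof}

\section{Conclusion}

The table shows what takes the place of each tool used in \cite{lietz}.

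\begin{center}
\begin{tabular}{p{0.23\textwidth}|p{0.42\textwidth}|p{0.21\textwidth}}
Task & In \cite{lietz} & Here\\
\hline
Adding the matrix & three different products & one ideal, defined from a frame\\
\hline
Preserving $\kappa$ and stationarity & generalized Axiom A, its strategic version with a transfinite game, and $\diamondsuit$ & Lemma \ref{stat}\\
\hline
Handling the mantle & intersections of tail extensions, the approximation property, Jensen's covering lemma, and Solovay's theorem on mutual genericity & Lemma \ref{fuzzy}\\
\end{tabular}
\end{center}

Since we bypass the analysis of the mantle, we do not obtain an explicit description of it, as Lietz does in his model for Mahlo $\kappa$. Nor does the argument bear on his question whether $\kapman\models\ZFC$ for weakly compact $\kappa$: by Fact \ref{schlfact}, $\kappa$ is not weakly compact in $V[G]$.

A frame needs stationarily many $\alpha<\kappa$ with $\cof(\alpha)=|\alpha|$. Under $\GCH$, this confines regular uncountable $\kappa$ to the two cases treated above, which suggests the following problem.

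\begin{que}
Can choice fail in $\kapman$ when $\kappa$ is the least inaccessible cardinal?
\end{que}

\end{document}
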